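\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sort}{sort}

\begin{document}

\title{Trapped imbalanced fermionic superfluids in one dimension:\\ An asymptotically exact variational approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a parameter-free variational wave function for a harmonically trapped one-dimensional Fermi gas with contact attraction and any population imbalance. It is the exact ground state at zero coupling, and we prove that its error, in energy and in norm, also vanishes at strong coupling. No BCS-type state achieves this. The construction gives upper and lower bounds on the exact ground-state energy for all couplings and particle numbers, which are sharp at weak and at strong coupling, respectively. In the strong-coupling limit we obtain the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) pairing amplitude of the exact ground state in closed form, and prove that it has exactly one node per excess fermion at every polarization. The transition to an unpaired gas found in an earlier variational study is shown to be an artifact of the ansatz used there.
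\end{abstract}
\maketitle

\section{Introduction}

Fulde and Ferrell, and Larkin and Ovchinnikov (FFLO), predicted that a superconductor can accommodate an excess of one spin species by modulating its pairing amplitude in space~\cite{FFLO}. Conditions for such pairing are most favorable in one dimension (1D), a regime that has been reached with cold atoms confined to narrow tubes~\cite{Liao}.

The uniform 1D gas is solved by the Bethe ansatz~\cite{GY}, and its long-distance pair correlations are of FFLO type~\cite{LeeGuan}. This solution does not extend to a harmonic trap. Trapped gases have instead been treated with the local density approximation (LDA)~\cite{Orso}, the density-matrix renormalization group~\cite{DMRG}, quantum Monte Carlo~\cite{Casula}, and neural-network wave functions~\cite{Bedaque}.

Patton, Gautreau, Kudla, and Sheehy~\cite{PGKS} avoided the LDA with a Bardeen-Cooper-Schrieffer (BCS) wave function that pairs oscillator levels differing by $q=N_\uparrow-N_\downarrow$. Minimizing its energy numerically, they found a pairing amplitude with $q$ nodes for $q\le4$, and an unpaired gas at larger imbalance. The same node count was later observed in a full Hartree-Fock-Bogoliubov (HFB) calculation~\cite{PS}. Neither calculation has an error estimate. More recently, Backert \emph{et al.}~\cite{Backert} built an effective theory of the strongly attractive trapped gas by matching three- and four-body scattering data and discarding its spurious bound states. They argued that the gas maps onto weakly coupled Fermi gases of atoms and dimers, with a sign change when an atom passes a dimer, and calculated its energy.

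Here we give a wave function for the microscopic problem whose error can be controlled. Let $n=N_\downarrow\geq1$ and $q\ge0$, and let $X=(\bm x;\bm y)$ list the spin-$\uparrow$ positions $x_1<\dots<x_{n+q}$ and the spin-$\downarrow$ positions $y_1<\dots<y_n$. The magnetization to the left of a point $x$ is
\begin{equation}
M_X(x)=\#\{i:x_i<x\}-\#\{j:y_j<x\}.
\end{equation}
If $X'$ has one fewer atom of each spin, we write $X'\prec X$ when the two configurations interlace, i.e., $x_i\le x_i'\le x_{i+1}$ and $y_j\le y_j'\le y_{j+1}$. We call a chain $X^0\prec\dots\prec X^n=X$ a \emph{pattern} with top row $X$. Its bottom row $X^0\equiv\bm z$ consists of $q$ spins-$\uparrow$. The wave function is
\begin{subequations}\label{wf}
\begin{align}
\Psi_{\rm v}(X)&\propto e^{-|X|^2/2}\,\Phi(X),\\
\Phi(X)&=\int dX^0\cdots dX^{n-1}\,V(\bm z)\,e^{-\kappa D},\\
D&=\sum_{k=1}^n\int dx\,\big|M_{X^k}(x)-M_{X^{k-1}}(x)\big|,
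\end{align}
\end{subequations}
where $\Phi$ is an integral over patterns and $V(\bm z)=\prod_{i<j}(z_j-z_i)$. Lengths are in units of the oscillator length $a$, and energies in units of $\hbar\omega$. The coupling is $\kappa=a/a_{\rm 1D}$, with $a_{\rm 1D}$ the scattering length, so that a dimer has binding energy $\kappa^2$.

Physically, Eq.~\eqref{wf} starts from a Fermi sea of excess atoms and adds pairs one at a time. Interlacing enforces the Pauli principle, while $e^{-\kappa D}$ penalizes moving magnetization over distances larger than a dimer.

Several ingredients have precedents. For $q=0$, $\Phi$ is formally the second moment of the stationary polymer partition function of Barraquand and Le~Doussal~\cite{BLD}, which suggested its form. Kernels that add one particle are familiar for free fermions and Toda chains~\cite{Warren}, and Bethe states have been matched to Gaussians for two trapped atoms~\cite{Rubeni}. Our lower bound uses a continuum limit of the Lascoux-Leclerc-Thibon (LLT) polynomials~\cite{LLT}; other asymptotics of these were studied in Ref.~\cite{ABW}.

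In Sec.~\ref{sec:energy} we evaluate the energy of Eq.~\eqref{wf} and bound the exact energy from below. Section~\ref{sec:results} compares with mean-field theory and derives the densities, pairing amplitude, and pair correlations. Section~\ref{sec:conc} concludes, and four longer proofs are given in the Appendix.

Our main results are the following. Let $N=N_\uparrow+N_\downarrow$ and
\begin{equation}
e_0=\frac{N_\uparrow^2+N_\downarrow^2}{2},\quad e_\infty=\frac{n^2+q^2}{2},\quad d=e_0-e_\infty .
\end{equation}
For all $n$, $q$, and $\kappa>0$, the exact ground-state energy $E_{\rm g}$ and the energy $E_{\rm v}$ of Eq.~\eqref{wf} obey
\begin{align}\label{main}
e_\infty&\le E_{\rm g}+n\kappa^2\le E_{\rm v}+n\kappa^2\nonumber\\
&\le e_\infty+\min\Big\{d,\ \big(d+\tfrac12\big)\frac{\sqrt{Ne_0}}{\kappa}\Big\}.
\end{align}
Thus the variational error vanishes as $\kappa\to\infty$ at fixed $N$, whereas that of any BCS-type state stays bounded away from zero. In the same limit $\Psi_{\rm v}$ approaches the exact ground state in norm. The exact pairing amplitude then becomes a positive envelope times a $q\times q$ determinant with exactly $q$ simple zeros.

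\section{Variational Energy}\label{sec:energy}

We use the model of Ref.~\cite{PGKS}, whose coupling constant is $\lambda=-2\kappa$ in our units. In first quantization $H=H_0+U$, with
\begin{equation}
H_0=-\tfrac12\nabla_X^2-2\kappa\sum_{i,j}\delta(x_i-y_j),\quad U=\tfrac12|X|^2 .
\end{equation}
By antisymmetry we may restrict wave functions to the region where $\bm x$ and $\bm y$ are each ordered, normalize them there, and require them to vanish on its boundary. The ground state $\Psi_{\rm g}$ is nondegenerate and positive in this region~\cite{LiebMattis}. Equations containing $H_0$ are meant in the weak sense: they are integrated against compactly supported Lipschitz functions that vanish on the boundary. We write $K=H_0+n\kappa^2$.

To each pattern we assign coordinates $Y=(\bm z,\bm R)$ of $q$ atoms and $n$ dimers, where $R_k=(\alpha_k+\beta_k)/2$ and
\begin{equation}
\alpha_k=\sum_ix_i^k-\sum_ix_i^{k-1},\quad \beta_k=\sum_jy_j^k-\sum_jy_j^{k-1}.
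\end{equation}
For a smooth function $u(Y)$ that is antisymmetric in $\bm z$, let
\begin{equation}
{\cal A}[u](X)=\int dX^0\cdots dX^{n-1}\,e^{-\kappa D}\,u(Y).
\end{equation}
As shown in Appendix~\ref{app:add}, this transform turns free motion of atoms and dimers into interacting motion, at any coupling:
\begin{equation}\label{inter}
K{\cal A}[u]={\cal A}[Tu],\qquad T=-\tfrac12\nabla_{\bm z}^2-\tfrac14\nabla_{\bm R}^2 .
\end{equation}
Since $V(\bm z)$ is harmonic, $\Phi={\cal A}[V(\bm z)]$ is a positive solution of $K\Phi=0$.

We also need the standard ground-state representation. If $F>0$ and $(K+\tilde U)F\ge0$ for some potential $\tilde U$, then integrating against $|\Psi|^2/F$ gives
\begin{equation}\label{gsr}
\langle\Psi|K+\tilde U|\Psi\rangle\ge\frac12\int dX\,F^2\,|\nabla(\Psi/F)|^2,
\end{equation}
with equality if $(K+\tilde U)F=0$. This holds for smooth $\Psi$ compactly supported in the interior, and extends by density. Taking $F=\Phi$ and $\tilde U=0$ shows that $K\ge0$. It also shows that $\langle K\rangle=\frac12\langle|X|^2\rangle$ in the state $\Psi_{\rm v}$, so that
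\begin{equation}\label{Ev}
E_{\rm v}=-n\kappa^2+\langle|X|^2\rangle .
\end{equation}

This average is an integral over two patterns with a common top row. Marking the second by a tilde, the weight is
\begin{equation}\label{weight}
V(\bm z)V(\tilde{\bm z})\,e^{-\kappa{\cal D}-|X|^2},\qquad{\cal D}=D+\tilde D .
\end{equation}
There are $2n^2+(2n+1)q$ variables, and $V(\bm z)V(\tilde{\bm z})$ has degree $q(q-1)$. These two numbers add up to $2e_0$. Rescaling all variables therefore gives
\begin{equation}\label{virial}
\big\langle|X|^k(\kappa{\cal D}+2|X|^2)\big\rangle=(2e_0+k)\langle|X|^k\rangle .
\end{equation}
For $k=0$ we obtain
\begin{equation}\label{Ev2}
E_{\rm v}=-n\kappa^2+e_0-\tfrac12\kappa\langle{\cal D}\rangle .
\end{equation}
At $\kappa=0$ this is the ideal-gas energy, so $\Psi_{\rm v}$ is exact there. Since ${\cal D}\ge0$, the first upper bound in Eq.~\eqref{main} follows. The second requires a lower bound on $\langle{\cal D}\rangle$, derived in Appendix~\ref{app:stretch}.

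We now turn to the lower bound on $E_{\rm g}$. For smooth $\psi(Y)$ that is antisymmetric in $\bm z$ and also in $\bm R$, define
\begin{equation}
{\cal L}[\psi]={\cal A}\Big[\prod_{i<j}(\partial_{R_j}-\partial_{R_i})\,\psi\Big].
\end{equation}
Equation~\eqref{inter} holds for ${\cal L}$ as well, and ${\cal L}[V(\bm z)V(\bm R)]$ is a positive multiple of $\Phi$. The key fact, proved in Appendix~\ref{app:pos}, is that ${\cal L}$ preserves positivity despite the derivatives. Let ${\cal S}_X$ be the compact set of values of $Y$ taken by patterns with top row $X$. Then
\begin{equation}\label{pos}
\psi(Y)\ge0\ \text{for ordered $Y$ near }{\cal S}_X\ \Rightarrow\ {\cal L}[\psi](X)\ge0 .
\end{equation}
Here ``ordered'' means that $\bm z$ and $\bm R$ are each nondecreasing, and ``near'' means in some neighborhood.

Next we compare $U$ with the trap energy of point-like atoms and dimers, $U_\infty(Y)=\frac12|\bm z|^2+|\bm R|^2$. Let $\iota(Y)$ be the configuration with spins-$\uparrow$ at $\bm z\cup\bm R$ and spins-$\downarrow$ at $\bm R$. We claim that
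\begin{equation}\label{geom}
U(X)-U_\infty(Y)\ge\tfrac14|X-\iota(Y)|^2,\qquad Y\in{\cal S}_X .
\end{equation}
By repeated use of the converse of Cauchy's interlacing theorem~\cite{HJ}, there is a real symmetric matrix with eigenvalues $\bm x$ and diagonal $(\bm z,\bm\alpha)$. Applying the Hoffman-Wielandt inequality~\cite{HJ} to this matrix and its diagonal part gives
\begin{equation}
|\bm x-\sort(\bm z,\bm\alpha)|^2\le|\bm x|^2-|\bm z|^2-|\bm\alpha|^2 .
\end{equation}
Likewise $|\bm y-\sort\bm\beta|^2\le|\bm y|^2-|\bm\beta|^2$. With $\bar X=(\sort(\bm z,\bm\alpha);\sort\bm\beta)$, we thus have
\begin{equation}
2(U-U_\infty)\ge|X-\bar X|^2+\tfrac12|\bm\alpha-\bm\beta|^2 .
\end{equation}
Sorting does not increase distances, so the last term is at least $|\bar X-\iota(Y)|^2$. The triangle inequality then gives Eq.~\eqref{geom}.

The fermionic ground state of $T+U_\infty$ has energy $e_\infty$. In terms of the oscillator functions $\psi_0,\psi_1,\dots$ it is
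\begin{align}
\psi_\infty(Y)&=\det[\psi_{i-1}(z_j)]\;\chi_n(\bm R)\propto V(\bm z)V(\bm R)e^{-U_\infty},\nonumber\\
\chi_n(\bm R)&=\det[2^{1/4}\psi_{i-1}(\sqrt2R_j)].
\end{align}
Let $F={\cal L}[\psi_\infty]$. On bounded sets of ordered $Y$, $\psi_\infty$ is at least a positive multiple of $V(\bm z)V(\bm R)$. Hence Eq.~\eqref{pos} and $\Phi>0$ imply $F>0$. By Eq.~\eqref{inter},
\begin{equation}\label{super}
(K+U-e_\infty)F(X)={\cal L}\big[(U(X)-U_\infty)\psi_\infty\big](X).
\end{equation}
For any $\eta>0$, Eq.~\eqref{geom} makes $U(X)-U_\infty+\eta$ positive near ${\cal S}_X$. Applying Eq.~\eqref{pos} and letting $\eta\to0$ shows that Eq.~\eqref{super} is nonnegative. Equation~\eqref{gsr} now gives $K+U\ge e_\infty$, which is the lower bound in Eq.~\eqref{main}.

\section{Results}\label{sec:results}

Since $d=n(n+2q)/2\le nN$, the error $E_{\rm v}-E_{\rm g}$ never exceeds a fraction $N/\kappa^2=Na_{\rm 1D}^2/a^2$ of the binding energy $n\kappa^2$. To compare with mean-field theory, consider the general BCS-type state
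\begin{equation}\label{bcs}
\prod_{m=1}^q\hat c^\dagger_{m\uparrow}\prod_{k>q}\big(u_k+v_k\hat c^\dagger_{k\uparrow}\hat c^\dagger_{k\downarrow}\big)|{\rm vac}\rangle,
\end{equation}
with arbitrary orthonormal orbitals for each spin and $\langle\hat N_\downarrow\rangle=n$. This class contains the ansatz of Ref.~\cite{PGKS} and, by the Bloch-Messiah theorem~\cite{BM}, every HFB vacuum with definite magnetization $q$. Let $\sigma^2=\sum_k|u_kv_k|^2$ be the variance of $\hat N_\downarrow$. Averaging our lower bound over particle-number sectors gives
\begin{equation}\label{mf1}
E_{\rm BCS}\ge-n\kappa^2+e_\infty+\sigma^2/2 .
\end{equation}

A small $\sigma$, however, costs binding energy. The interaction energy of Eq.~\eqref{bcs} is $-2\kappa\int dx\,(|g(x,x)|^2+n_\uparrow n_\downarrow)$, where $n_{\uparrow,\downarrow}(x)$ are the densities and $g(x,y)=\langle\hat\Psi_\downarrow(y)\hat\Psi_\uparrow(x)\rangle$. As a two-body wave function, $g$ has norm $\sigma$, and its kinetic energy is at most the total kinetic energy $E_{\rm kin}$. The two-body binding energy thus gives, for $0<s<1$,
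\begin{equation}
sE_{\rm kin}-2\kappa\int dx\,|g(x,x)|^2\ge-\kappa^2\sigma^2/s .
\end{equation}
For the Hartree term we use the Lieb-Thirring inequality $E_{\rm kin}\ge\frac12C_{\rm LT}\int dx\,(n_\uparrow^3+n_\downarrow^3)$, whose sharp constant is $C_{\rm LT}=\pi^2/4$~\cite{RS}. The arithmetic-geometric mean inequality with weights $\frac13,\frac16,\frac12$ gives
\begin{equation}
\tfrac12C_{\rm LT}(n_\uparrow^3+n_\downarrow^3)+c\kappa^2n_\downarrow\ge2\kappa n_\uparrow n_\downarrow ,
\end{equation}
where $c=2^{5/3}/(3C_{\rm LT})<0.43$. Using this with $\kappa/(1-s)$ in place of $\kappa$, dropping the trap energy, and optimizing $s$, we find
\begin{equation}\label{mf2}
E_{\rm BCS}\ge-\kappa^2\big(\sigma+\sqrt{cn}\big)^2 .
\end{equation}
We apply Eq.~\eqref{mf1} if $\sigma^2\ge n/10$ and Eq.~\eqref{mf2} otherwise:
\begin{equation}
E_{\rm BCS}\ge\min\big\{-n\kappa^2+e_\infty+\tfrac{n}{20},\ -0.95\,n\kappa^2\big\}.
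\end{equation}
By Eq.~\eqref{main}, $\Psi_{\rm v}$ therefore lies below every state \eqref{bcs} once $\kappa$ is large enough. (The earlier constant $C_{\rm LT}=1.55$~\cite{FHJN} also suffices, with $c<0.69$ and $n/100$ in place of $n/20$.)

An unpaired state has $\sigma=0$, so its energy is at least $-0.43\,n\kappa^2$. It lies above $\Psi_{\rm v}$ whenever $0.57\,n\kappa^2>e_0$, i.e.,
\begin{equation}
\frac{Na_{\rm 1D}^2}{a^2}<1.14\,\frac{1-P}{1+P^2},\qquad P=\frac qN .
\end{equation}
At $\kappa=10$, Ref.~\cite{PGKS} found the unpaired gas to be favored for $q>4$ at $N=25$, and for $q>2$ at $N=50$. Our criterion excludes it up to $q=15$ and $q=22$, respectively. For example, at $N=25$ and $q=5$,
\begin{equation}
-937.5\le E_{\rm g}\le E_{\rm v}\le-837.5,
\end{equation}
while no unpaired state lies below $-430$. The reported transition is thus a property of that ansatz, in line with its absence in Refs.~\cite{Orso,DMRG}.

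We next identify the exact ground state as $\kappa\to\infty$ at fixed $n$ and $q$. Let ${\cal T}$ be the set of configurations with spins-$\uparrow$ at $z_i$ and $R_j+r_j/2$ and spins-$\downarrow$ at $R_j-r_j/2$, where every $|r_j|$ is less than half the smallest distance between entries of $Y$. In ${\cal T}$ the partner of each spin-$\downarrow$ is the nearest spin-$\uparrow$. Hence the ordered $Y$ and $\bm r$ are coordinates on ${\cal T}$, with unit Jacobian. Define
\begin{equation}\label{Xi}
\Xi=\psi_\infty(Y)\prod_{j=1}^n\sqrt\kappa\,e^{-\kappa|r_j|}
\end{equation}
on ${\cal T}$, and $\Xi=0$ elsewhere. This is the state anticipated by the effective theory of Ref.~\cite{Backert}. In Appendix~\ref{app:conv} we prove that
\begin{equation}\label{conv}
\|\Psi_{\rm g}-\Xi\|_*\to0,\qquad\|\Psi_{\rm v}-\Xi\|_*\to0 .
\end{equation}
With $\hat b(x)=\hat\Psi_\downarrow(x)\hat\Psi_\uparrow(x)$, the norm here is
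\begin{equation}
\|\Psi\|_*^2=\|\Psi\|^2+\frac1\kappa\int dx\,\|\hat b(x)\Psi\|^2 .
\end{equation}
Its second term equals $\kappa^{-1}\langle\Psi|\sum_{i,j}\delta(x_i-y_j)|\Psi\rangle$. It allows us to evaluate pairing observables, as well as densities, using $\Xi$.

The spin-$\downarrow$ density and the magnetization $m=n_\uparrow-n_\downarrow$ converge in $L^1$:
\begin{subequations}\label{dens}
\begin{align}
n_\downarrow(x)&\to\sqrt2\sum_{j=0}^{n-1}\psi_j(\sqrt2x)^2,\label{densa}\\
m(x)&\to\sum_{j=0}^{q-1}\psi_j(x)^2 .
\end{align}
\end{subequations}
The last sum has derivative $-\sqrt{2q}\,\psi_q\psi_{q-1}$, so the limiting magnetization has exactly $q$ maxima. For large numbers the two clouds have radii $\sqrt n$ and $\sqrt{2q}$. The edges are then balanced for $P<1/5$, in agreement with the LDA~\cite{Orso}.

At fixed particle number, the pairing amplitude is the matrix element between ground states with $n$ and $n-1$ pairs and the same $q$:
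\begin{equation}
\Delta(x)=-\lambda\,\langle\Psi_{\rm g}^{(n-1)}|\hat b(x)|\Psi_{\rm g}^{(n)}\rangle .
\end{equation}
Up to an overall sign, $\hat b(x)\Psi$ has the ordered wave function $(-1)^{M_{X'}(x)}\Psi(X'\cup x)$, where $X'\cup x$ is $X'$ with a pair inserted at $x$. In the state $\Xi$, a dimer contributes to $M_{X'}(x)$ only if it straddles $x$, and the probability of this tends to zero. By Eq.~\eqref{conv} and dominated convergence, we obtain in $L^2$ and up to an overall sign
\begin{equation}\label{Delta}
\frac{\Delta(x)}{2\kappa^{3/2}}\to A_n(x)\,S_q(x).
\end{equation}
The first factor is a strictly positive envelope,
\begin{equation}
A_n(x)=\int_{R_1<\dots<R_{n-1}}d\bm R\;\chi_{n-1}(\bm R)\,|\chi_n(\bm R,x)| .
\end{equation}
The second is the average of $\prod_j\sgn(x-z_j)$ over the Fermi sea of excess atoms. Expanding the Slater determinants gives $S_q=\det B$, where
\begin{equation}
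B_{ij}(x)=\int dz\,\sgn(x-z)\,\psi_i(z)\psi_j(z),\quad0\le i,j<q .
\end{equation}
For example, $S_1={\rm erf}\,x$ and
\begin{equation}
S_2={\rm erf}^2x-\frac{2x}{\sqrt\pi}e^{-x^2}{\rm erf}\,x-\frac2\pi e^{-2x^2}.
\end{equation}

To count the nodes, take a real unit vector $\bm v$ and let $f=\sum_jv_j\psi_j$. For $x'>x$,
\begin{equation}
\bm v\cdot[B(x')-B(x)]\bm v=2\int_x^{x'}dz\,f(z)^2>0 .
\end{equation}
Each of the $q$ eigenvalues of $B$ thus increases strictly from $-1$ to $1$, and vanishes exactly once. Suppose that $B(x_0)\bm v=0$ and $f(x_0)=0$. Then $f(z)/(x_0-z)$ also lies in the span of $\psi_0,\dots,\psi_{q-1}$, so $B(x_0)\bm v=0$ implies $\int dz\,f^2/|x_0-z|=0$, which is impossible. Hence $f(x_0)\ne0$ for every null vector. The null space is therefore one-dimensional, and the eigenvalue crosses zero with slope $2f(x_0)^2>0$.

We conclude that \emph{the limiting pairing amplitude has exactly $q$ simple nodes, for every $n\ge1$ and $q\ge0$}. Their positions do not depend on the number of pairs. At large but finite $\kappa$, Eq.~\eqref{Delta} implies that $\Delta(x)$ changes sign close to each of them.

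The same argument gives the pair correlation function, with convergence in trace norm:
\begin{align}\label{paircorr}
&\kappa^{-1}\langle\hat b^\dagger(x)\hat b(x')\rangle\to\rho_{\rm TG}(x,x')\nonumber\\
&\quad\times\det\Big[\int dz\,\sgn(x-z)\sgn(x'-z)\,\psi_i\psi_j\Big]_{i,j<q}.
\end{align}
Here $\rho_{\rm TG}$ is the one-body density matrix of $n$ hard-core bosons in the state $|\chi_n|$~\cite{Girardeau}.

At $x=x'$ the determinant equals one. Thus $\kappa^{-1}\langle\hat n_\uparrow(x)\hat n_\downarrow(x)\rangle$ tends to Eq.~\eqref{densa}, which has no nodes and is independent of $q$. The subtracted product $n_\uparrow n_\downarrow$ does not contribute at this order. The mean-field proportionality between in situ density correlations and $|\Delta(x)|^2$, proposed as a probe in Ref.~\cite{PGKS}, therefore fails at strong coupling. The FFLO sign structure appears instead in the off-diagonal part of Eq.~\eqref{paircorr}, which determines the pair momentum distribution.

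\section{Conclusion}\label{sec:conc}

Adding pairs one at a time to a Fermi sea of excess atoms gives a wave function for the trapped imbalanced gas that is exact at both zero and infinite attraction. The same construction brackets the exact energy at all couplings. It also turns the numerically observed rule of one node per excess fermion~\cite{PGKS,PS} into a proved property of the true ground state at strong coupling, with no restriction on the polarization.

Some questions remain open. The constant in our $1/\kappa$ bound can grow as $N^{7/2}$, so at the parameters of Ref.~\cite{Liao} only the first upper bound in Eq.~\eqref{main} is useful. Equations~\eqref{conv}--\eqref{paircorr} are limits at fixed $N$, and we have not bounded their corrections uniformly in $N$. We also have not excluded additional nodes at finite coupling. Since the weight \eqref{weight} is positive, $\Psi_{\rm v}$ could be sampled by Monte Carlo to study this regime.

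\appendix*
\section{Proofs}

\subsection{Adding one pair: Eq.~\eqref{inter}}\label{app:add}

Consider a single step $X'\prec X$. Let $D_1=\int dx\,|M_X-M_{X'}|$, let $R$ be the dimer coordinate of this step, and define
\begin{equation}
(\Lambda_pf)(X)=\int_{X'\prec X}dX'\,G\,f(X'),\quad G=e^{-\kappa D_1+2ipR}.
\end{equation}
If $f$ is locally Lipschitz, so is $\Lambda_pf$. Moreover $\Lambda_pf$ vanishes when two like spins meet, because an integration interval collapses. Both statements also hold for the transpose $\Lambda_p^T$ acting on functions of compact support. We show that
\begin{equation}\label{step}
H_0\Lambda_p=\Lambda_p(H_0'+p^2-\kappa^2),
\end{equation}
where $H_0'$ acts on $X'$.

Write $M_X-M_{X'}=\theta_\uparrow-\theta_\downarrow$. By interlacing, $\theta_\uparrow$ steps from $0$ to $1$ at each $x_i$ and back to $0$ at each $x_i'$, and similarly for $\theta_\downarrow$. Every point therefore switches $|\theta_\uparrow-\theta_\downarrow|$ between $0$ and $1$. Where all points are distinct, each partial derivative of $D_1$ is $\pm1$, and these sum to zero by translation invariance. Let $\Box=\nabla_X^2-\nabla_{X'}^2$. Since $X$ has two more coordinates than $X'$, we have $\Box G=2(\kappa^2-p^2)G$ there.

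Inside the interlacing region, $G$ is Lipschitz, with kinks where unlike spins meet. Near $x_i=y_j$, $D_1$ equals $|x_i-y_j|$ plus terms independent of both coordinates. The same is true of $|x_i'-y_j'|$ near $x_i'=y_j'$. A kink at $x_i=y_j'$ or $x_i'=y_j$ contributes equally to the two Laplacians and drops out. Thus
\begin{align}\label{box}
-\tfrac12\Box G=\Big[&p^2-\kappa^2+2\kappa\sum_{i,j}\delta(x_i-y_j)\nonumber\\
&-2\kappa\sum_{i,j}\delta(x_i'-y_j')\Big]G .
\end{align}

Now apply Green's formula on the interlacing region to $G$ and $\varphi(X)f(X')$, with $\varphi$ and $f$ smooth and compactly supported inside their ordered regions. On a face $x_i=x_j'$ the boundary integrand is proportional to
\begin{equation}
G\,\partial_\parallel(\varphi f)-\varphi f\,\partial_\parallel G,\qquad\partial_\parallel=\partial_{x_i}+\partial_{x_j'} .
\end{equation}
The derivative $\partial_\parallel$ slides the two coincident points together along the face. They cancel in $D_1$ and in $R$, so $\partial_\parallel G=0$ and the integrand is a total derivative. The sliding ends at infinity or at a neighboring spin-$\uparrow$ point, where two entries of $\bm x$ or of $\bm x'$ coincide. In either case $\varphi f=0$, so the boundary term vanishes. The faces $y_i=y_j'$ are treated in the same way.

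Denote the bilinear forms of $H_0$ and $H_0'$ by $Q$ and $Q'$. Equation~\eqref{box} now gives
\begin{equation}
Q(\varphi,\Lambda_pf)=Q'(\Lambda_p^T\varphi,f)+(p^2-\kappa^2)\int dX\,\varphi\,\Lambda_pf .
\end{equation}
Both sides are continuous in $f$ in the local $H^1$ norm; on the left, move both derivatives onto $\varphi$ to see this. The identity therefore extends to locally Lipschitz $f$ vanishing on the boundary, and then by density to all test functions $\varphi$. This is Eq.~\eqref{step} in the weak sense.

Iterating $n$ times proves Eq.~\eqref{inter} for $u=f(\bm z)e^{2i\bm p\cdot\bm R}$. For bounded $X$ only bounded $Y$ contribute, so a general $u$ may be cut off smoothly and expanded in a Fourier integral over $\bm p$.

\subsection{Positivity: Eq.~\eqref{pos}}\label{app:pos}

We use the following theorem. Fix two skew Young diagrams, and let the content of a cell be its row index minus its column index. Let $t=(t_\uparrow,t_\downarrow)$ run over pairs of semistandard fillings with entries $1,\dots,n$, and let $\mu_k(t)$ be the total number of entries equal to $k$. Let ${\rm inv}(t)$ count the pairs of cells $u,v$, from the first and second diagram respectively, for which either
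\begin{itemize}
\item[(i)] $t_\uparrow(u)>t_\downarrow(v)$ and the contents are equal, or
\item[(ii)] $t_\uparrow(u)<t_\downarrow(v)$ and the content of $v$ exceeds that of $u$ by one.
\end{itemize}
Then, for $\tau>0$, the LLT polynomial~\cite{LLT,HHL} is a nonnegative combination of Schur polynomials:
\begin{equation}\label{llt}
\sum_t\tau^{{\rm inv}(t)}\bm\xi^{\bm\mu(t)}=\sum_\nu c_\nu\,s_\nu(\xi_1,\dots,\xi_n),\quad c_\nu\ge0 .
\end{equation}
This is due to Carr\'e and Leclerc and to van Leeuwen~\cite{CL}. It is also contained in Blasiak's theorem for three skew diagrams~\cite{Blasiak}.

Choose the origin so that all entries of $X$ are positive, and round them to a lattice of spacing $h$. Fix $\bm z$ on the same lattice. Read in decreasing order, $\bm x^k/h$ and $\bm y^k/h$ are partitions. Interlacing says that successive partitions differ by a horizontal strip. Filling the $k$th strip with the entry $k$ identifies lattice patterns with the pairs $t$ of shapes $(\bm x/h)/(\bm z/h)$ and $\bm y/h$. Under this identification $\bm R=h\bm\mu/2$.

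The cells with entry $k$ cover the sets $I_{k\uparrow},I_{k\downarrow}\subset(0,\infty)$ on which $\theta_\uparrow=0$ or $\theta_\downarrow=0$, respectively, in step $k$. Therefore
\begin{equation}
D=\sum_k\big(|I_{k\uparrow}|+|I_{k\downarrow}|\big)-2\sum_k|I_{k\uparrow}\cap I_{k\downarrow}|,
\end{equation}
and the first sum depends only on $X$ and $\bm z$.

As $h\to0$, the numbers of rows and of distinct entries stay fixed. All but $O(1)$ cells thus have the same entry as both of their neighbors in the row. Up to $O(1)$, we may then replace the content condition in (ii) by equality. Hence ${\rm inv}(t)$ counts the pairs of equal content and \emph{different} entries. The total number of pairs of equal content is fixed by the shapes, and $|I_{k\uparrow}\cap I_{k\downarrow}|/h+O(1)$ of them have both entries equal to $k$. Choosing $\tau=e^{-2\kappa h}$ gives
\begin{equation}\label{invD}
\tau^{{\rm inv}(t)}=C\,e^{-\kappa D}\,[1+O(h)],
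\end{equation}
uniformly in $t$ and $\bm z$, with $C=C(X,\bm z,h)>0$.

Multiply Eq.~\eqref{llt} by $V(\bm\xi)$. This turns $s_\nu$ into $\det[\xi_i^{l_j}]$, where $l_j=\nu_{n+1-j}+j-1$ is increasing. Then apply the linear map $\bm\xi^{\bm\mu}\mapsto\psi(\bm z,h\bm\mu/2)$. With $J_j$ the shift of $R_j$ by $h/2$, the antisymmetry of $\psi$ gives
\begin{align}\label{disc}
\sum_t\tau^{{\rm inv}(t)}&\Big[\prod_{i<j}(J_j-J_i)\psi\Big](\bm z,h\bm\mu/2)\nonumber\\
&=n!\sum_\nu c_\nu\,\psi(\bm z,h\bm l/2).
\end{align}
Schur polynomials have nonnegative coefficients, so there are no cancellations in Eq.~\eqref{llt}. If $c_\nu>0$, the increasing rearrangement of $\nu$ therefore equals $\bm\mu(t)$ for some $t$. The ordered point $(\bm z,h\bm l/2)$ is then within $O(h)$ of the value of $Y$ on a lattice pattern. By compactness, all such points lie in any given neighborhood of ${\cal S}_X$ once $h$ is small. Under the hypothesis of Eq.~\eqref{pos}, Eq.~\eqref{disc} is thus nonnegative.

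On the left of Eq.~\eqref{disc}, the bracket equals
\begin{equation}
(h/2)^{n(n-1)/2}\Big[\prod_{i<j}(\partial_{R_j}-\partial_{R_i})\psi+O(h)\Big].
\end{equation}
We divide by this power of $h/2$ and by $C$, sum over $\bm z$, and multiply by the volume of a lattice cell. By Eq.~\eqref{invD}, the resulting nonnegative Riemann sums converge to ${\cal L}[\psi](X)$.

\subsection{Variational energy at strong coupling}\label{app:stretch}

The two patterns in Eq.~\eqref{weight} form a stack of $2n+1$ rows, running from $\bm z$ through $X$ to $\tilde{\bm z}$. For each pair of adjacent rows, call the maximal intervals on which $\theta_\uparrow\ne\theta_\downarrow$ \emph{bonds}. Their total length is ${\cal D}$. Each point of the two rows is an endpoint of exactly one of their bonds.

The bonds link the points of the stack into clusters. By interlacing, a bond between two spin-$\uparrow$ points joins different rows. A cluster with no spin-$\downarrow$ point can therefore be followed row by row until it reaches $\bm z$. There are $n^2$ spin-$\downarrow$ points in the stack, so there are at most $n^2+q$ clusters.

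Now place all $2n^2+(2n+1)q$ points on one line. A gap between neighbors that no bond covers must separate clusters, so there are at most $n^2+q-1$ such gaps. At least $n^2+2nq=2d$ gaps are thus covered.

For each ordering of the points, change variables by multiplying the covered gaps by $s$, keeping the other gaps and the mean of $X$ fixed. For $s\ge1$ the Jacobian is at least $s^{2d}$, the factors $V$ do not decrease, and ${\cal D}$ becomes $s{\cal D}$. The entries of $\partial_sX$ have zero mean and differ by at most ${\cal D}$, so $|\partial_sX|\le\sqrt N{\cal D}/2$. The integral of Eq.~\eqref{weight} does not depend on $s$. Differentiating it at $s=1$ gives
\begin{equation}
\kappa\langle{\cal D}\rangle\ge2d-\sqrt N\,\langle|X|{\cal D}\rangle .
\end{equation}
The bounds already proved in Sec.~\ref{sec:energy}, together with Eq.~\eqref{Ev}, show that $e_\infty\le\langle|X|^2\rangle\le e_0$. Using Eq.~\eqref{virial} with $k=1$, and $\langle|X|^3\rangle\ge\langle|X|\rangle\langle|X|^2\rangle$, we find
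\begin{equation}
\kappa\langle|X|{\cal D}\rangle\le(2e_0+1-2e_\infty)\langle|X|\rangle\le(2d+1)\sqrt{e_0}.
\end{equation}
Inserting these two inequalities into Eq.~\eqref{Ev2} completes the proof of Eq.~\eqref{main}.

\subsection{Convergence of the state: Eq.~\eqref{conv}}\label{app:conv}

Let $\Psi\ge0$ be any family of normalized states with $\langle K+U\rangle\to e_\infty$ as $\kappa\to\infty$. By Eq.~\eqref{main}, both $\Psi_{\rm g}$ and $\Psi_{\rm v}$ qualify.

We first find the limit of $\Psi^2$. Let $W(X)$ be smooth and compactly supported inside the ordered region, with Lipschitz constant $\ell$. Then $w(Y)=W(\iota(Y))$ is smooth, bounded, and symmetric in $\bm z$ and in $\bm R$. Completing the square in Eq.~\eqref{geom} gives, on ${\cal S}_X$,
\begin{equation}
U+\epsilon W\ge U_\infty+\epsilon w-\epsilon^2\ell^2 .
\end{equation}
Let $\psi^\epsilon$ be the fermionic ground state of $T+U_\infty+\epsilon w$, and $e(\epsilon)$ its energy.

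Like $\psi_\infty$, this state is smooth and is at least a positive multiple of $V(\bm z)V(\bm R)$ on bounded ordered sets. Indeed, since $w$ is bounded, the Feynman-Kac formula gives $\psi^\epsilon\ge{\rm const}\times e^{-(T+U_\infty)}\psi^\epsilon$ in the ordered region. The oscillator propagator is a product of Gaussians and determinants of the form $\det[e^{\gamma R_iR_j'}]$ with $\gamma>0$. The ratio of such a determinant to $V(\bm R)V(\bm R')$ is continuous and strictly positive~\cite{IZ}.

The argument around Eq.~\eqref{super} therefore applies to ${\cal L}[\psi^\epsilon]$, and gives
\begin{equation}
K+U+\epsilon W\ge e(\epsilon)-\epsilon^2\ell^2
\end{equation}
for every $\kappa$. By nondegenerate perturbation theory, $e(\epsilon)=e_\infty+\epsilon\int dY\,w\psi_\infty^2+O(\epsilon^2)$. We take the expectation value in $\Psi$, let $\kappa\to\infty$, and then let $\epsilon\to0^\pm$. The result is
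\begin{equation}\label{weak}
\int dX\,W\Psi^2\to\int dY\,W(\iota(Y))\,\psi_\infty^2 .
\end{equation}

To strengthen this to Eq.~\eqref{conv}, fix $\eta>0$. Since $\iota(Y)\in{\cal T}$ whenever the entries of $Y$ are distinct, there is a smooth cutoff $0\le\zeta\le1$, compactly supported in ${\cal T}$, with $\|(1-\zeta\circ\iota)\psi_\infty\|<\eta$. Equation~\eqref{gsr} is an equality for $F=\Phi$ and $\tilde U=0$, and it gives
\begin{equation}
\langle\zeta\Psi|K|\zeta\Psi\rangle\le2\langle\Psi|K|\Psi\rangle+\max|\nabla\zeta|^2\le C_\eta ,
\end{equation}
with $C_\eta$ independent of $\kappa$. The same bound holds for $(1-\zeta)\Psi$.

By Eq.~\eqref{weak}, $\limsup\|(1-\zeta)\Psi\|\le\eta$. The inequality $K\ge0$, applied at coupling $2\kappa$, reads
\begin{equation}\label{contact}
2\kappa\sum_{i,j}\delta(x_i-y_j)\le K+3n\kappa^2 .
\end{equation}
Hence $\limsup\|(1-\zeta)\Psi\|_*^2\le(1+3n/2)\eta^2$.

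On ${\cal T}$ only partners can touch, so $K=T+\sum_jk_j$ there, with $k_j=-\partial_{r_j}^2-2\kappa\delta(r_j)+\kappa^2$. The operator $k_j$ annihilates $e^{-\kappa|r_j|}$, and the rest of its spectrum is $[\kappa^2,\infty)$. Extend $\zeta\Psi$ by zero to all $(Y,\bm r)$, and decompose it orthogonally as
\begin{equation}
\zeta\Psi=f_\kappa(Y)\prod_j\sqrt\kappa\,e^{-\kappa|r_j|}+\varrho .
\end{equation}
Then $\langle f_\kappa|T|f_\kappa\rangle\le C_\eta$ and $\kappa^2\|\varrho\|^2\le\sum_j\langle\varrho|k_j|\varrho\rangle\le C_\eta$. In these coordinates the contact term of $\|\cdot\|_*$ is $\kappa^{-1}\sum_j\delta(r_j)$. The one-dimer form of Eq.~\eqref{contact}, $2\kappa\delta(r_j)\le k_j+3\kappa^2$, thus gives $\|\varrho\|_*\to0$.

The functions $f_\kappa$ are nonnegative, bounded in $H^1$, and supported in a fixed compact set. By Rellich's theorem, every sequence of them has a subsequence converging in $L^2$. Equation~\eqref{weak}, with $W$ equal to $\zeta^2$ times any smooth function of $Y$, shows that the square of the limit is $(\zeta\circ\iota)^2\psi_\infty^2$. Positivity then forces $f_\kappa\to(\zeta\circ\iota)\psi_\infty$, which is within $\eta$ of $\psi_\infty$.

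Finally, the part of the product \eqref{Xi} that lies outside ${\cal T}$ tends to zero in $\|\cdot\|_*$, by dominated convergence. Collecting terms, $\limsup\|\Psi-\Xi\|_*$ is at most $\eta$ times a constant depending only on $n$. Since $\eta$ is arbitrary, Eq.~\eqref{conv} follows.

\begin{thebibliography}{99}
\bibitem{FFLO} P. Fulde and R. A. Ferrell, Phys. Rev. \textbf{135}, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP \textbf{20}, 762 (1965).
\bibitem{Liao} Y. Liao \emph{et al.}, Nature \textbf{467}, 567 (2010).
\bibitem{GY} M. Gaudin, Phys. Lett. A \textbf{24}, 55 (1967); C. N. Yang, Phys. Rev. Lett. \textbf{19}, 1312 (1967).
\bibitem{LeeGuan} J. Y. Lee and X. W. Guan, Nucl. Phys. B \textbf{853}, 125 (2011); H.-Y. Cui \emph{et al.}, arXiv:2603.13958.
\bibitem{Orso} G. Orso, Phys. Rev. Lett. \textbf{98}, 070402 (2007); H. Hu, X.-J. Liu, and P. D. Drummond, \emph{ibid.} \textbf{98}, 070403 (2007).
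\bibitem{DMRG} A. E. Feiguin and F. Heidrich-Meisner, Phys. Rev. B \textbf{76}, 220508 (2007); A. L\"uscher, R. M. Noack, and A. M. L\"auchli, Phys. Rev. A \textbf{78}, 013637 (2008).
\bibitem{Casula} M. Casula, D. M. Ceperley, and E. J. Mueller, Phys. Rev. A \textbf{78}, 033607 (2008).
\bibitem{Bedaque} P. F. Bedaque, J. Cigliano, H. Kumar, S. Paul, and S. Rajawat, arXiv:2512.07800.
\bibitem{PGKS} K. R. Patton, D. M. Gautreau, S. Kudla, and D. E. Sheehy, arXiv:1702.02933.
\bibitem{PS} K. R. Patton and D. E. Sheehy, arXiv:2003.11659.
\bibitem{Backert} T. G. Backert, F. Brauneis, M. \v{C}ufar, J. Brand, H.-W. Hammer, and A. G. Volosniev, Phys. Rev. Lett. (2025), arXiv:2412.05915.
\bibitem{BLD} G. Barraquand and P. Le Doussal, arXiv:2205.08023.
\bibitem{Warren} J. Warren, Electron. J. Probab. \textbf{12}, 573 (2007); A. Gerasimov, D. Lebedev, and S. Oblezin, arXiv:0907.0299.
\bibitem{Rubeni} D. Rubeni, A. Foerster, and I. Roditi, arXiv:1208.2206.
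\bibitem{LLT} A. Lascoux, B. Leclerc, and J.-Y. Thibon, J. Math. Phys. \textbf{38}, 1041 (1997).
\bibitem{ABW} A. Aggarwal, A. Borodin, and M. Wheeler, arXiv:2309.05970.
\bibitem{LiebMattis} E. Lieb and D. Mattis, Phys. Rev. \textbf{125}, 164 (1962).
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013), Secs. 4.3 and 6.3.
\bibitem{BM} C. Bloch and A. Messiah, Nucl. Phys. \textbf{39}, 95 (1962).
\bibitem{RS} L. Read and M. R. Schulz, arXiv:2609.10478.
\bibitem{FHJN} R. L. Frank, D. Hundertmark, M. Jex, and P. T. Nam, J. Eur. Math. Soc. \textbf{23}, 2583 (2021).
\bibitem{Girardeau} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{HHL} J. Haglund, M. Haiman, and N. Loehr, J. Am. Math. Soc. \textbf{18}, 735 (2005), Definition 3.2.
\bibitem{CL} C. Carr\'e and B. Leclerc, J. Algebraic Combin. \textbf{4}, 201 (1995); M. A. A. van Leeuwen, Electron. J. Combin. \textbf{7}, R35 (2000).
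\bibitem{Blasiak} J. Blasiak, Math. Z. \textbf{283}, 601 (2016), arXiv:1411.3646.
\bibitem{IZ} C. Itzykson and J.-B. Zuber, J. Math. Phys. \textbf{21}, 411 (1980).
\end{thebibliography}

\end{document}
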